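\documentclass[letterpaper,english,aps,showpacs]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\erfi}{erfi}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{The statistical properties of the q-deformed Morse and Tietz oscillators at all temperatures: a closed form with exponentially small relative error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain a closed form for the vibrational partition function of the q-deformed Morse potential and of the Tietz family. It keeps $M$ levels at each end of the spectrum and has relative error at most $5e^{-2\pi M}$, for every temperature, deformation and molecule. The free energy, mean energy, entropy and specific heat derived from it have relative error $O(M^{5/2}e^{-2\pi M})$ with the same uniformity. The exponent $2\pi$ is sharp for this construction, and no Morse formula built from exponential and $\erfi$ terms converges faster than exponentially in its length. For deep Morse wells we prove that the critical temperature $T_C$ increases strictly with $q$, and that a universal fraction of the increase, about $30\%$, occurs in jumps.
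\end{abstract}
\pacs{03.65.Ge; 05.30.-d; 02.30.Mv}
\maketitle

\section{Introduction}

The Morse potential \cite{morse} is the standard model of an anharmonic chemical bond. Its bound spectrum is finite, and the number of levels grows with the depth of the well. Much work has gone into replacing the sum over these levels by an expression whose length does not depend on their number, so that the thermodynamic functions follow by differentiation.

Angelova and Frank \cite{af} replaced the sum by an integral. They defined a critical temperature $T_C$ by the maximum of the specific heat, and located it numerically within that approximation. Strekalov \cite{strekalov} improved the integral by Poisson summation, and Toutounji \cite{toutounji} gave further representations. Such methods were carried over to the Manning--Rosen, Rosen--Morse, Tietz and Eckart oscillators \cite{jia1,jia2,jia3,valencia}. Boumali \cite{boumali} applied the Euler--Maclaurin formula to the q-deformed Morse potential, and observed for $\mathrm{H}_2$, HCl, LiH and CO that $T_C$ grows with $q$. That calculation was extended to three dimensions in \cite{chabi}, and the lowest-order Poisson formula remains in current use \cite{hamil,sadoun}. The closest work with a controlled remainder is that of Guo and Liu \cite{guo}. They combine the two summation formulas, keep the first terms of the sum exactly, and treat the square well and the rotator. Keeping initial terms is also a classical device for zeta functions \cite{olver,johansson}, and we borrow it.

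Our aim is a closed form whose accuracy is proved at all temperatures and can be made as high as desired. There are two reasons for seeking one. (i) We know of no such error bound for the approximations above, and the commonly used ones fail as $T\to0$. (ii) The specific heat is a second derivative, exponentially small at low temperature, so an accurate partition function does not by itself make it accurate. We bound the \emph{relative} error of every thermodynamic function by constants that depend on neither the temperature nor the potential. We also show that the length of the formula has the best possible order, and we determine how $T_C$ depends on $q$ in a deep well. As in the works cited, only bound states are counted.

Section II recalls the spectra and the two properties of them that we need. Section III contains the closed form, its error bounds, the lower bounds and the critical temperature. Section IV concludes.

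\section{Spectra of the q-deformed Morse potential and of the Tietz family: review}

\subsection{The energy levels}

For reduced mass $m$, the potential $V(R)=V_0(e^{-2\alpha R}-2qe^{-\alpha R})$ has the levels \cite{morse,boumali}
\begin{equation}
E_n=-A\left(\mu-\tfrac12-n\right)^2,\qquad A=\frac{\hbar^2\alpha^2}{2m},\qquad \mu=\frac{q\sqrt{2mV_0}}{\hbar\alpha},\label{morse}
\end{equation}
where $n=0,\dots,L$ and $L=\lfloor\mu-\frac12\rfloor$. The depth of the well is $q^2V_0=A\mu^2$. We write $N=L+1$ for the number of levels and $\delta=\mu-N\in[-\frac12,\frac12)$.

Equation (\ref{morse}) belongs to the family
\begin{equation}
E_n=\text{const}-A\left(u_n^2+\frac{\Lambda^2}{u_n^2}\right),\qquad u_n=u_0+\sigma n,\qquad n=0,\dots,L,\label{family}
\end{equation}
with $A>0$ and $\Lambda\ge0$. To make the levels increase, we require either
\begin{equation}
\sigma=-1,\quad u_L\ge\sqrt\Lambda,\qquad\text{or}\qquad \sigma=+1,\quad u_0>0,\quad u_L\le\sqrt\Lambda .\label{cases}
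\end{equation}
The Morse case is $\Lambda=0$, $\sigma=-1$, $u_0=\mu-\frac12$. The algebraic spectra of the Rosen--Morse oscillator ($\sigma=-1$), of the Eckart, Manning--Rosen and Deng--Fan oscillators ($\sigma=+1$), and of the Tietz oscillator also have this form \cite{jia3,valencia,cks}. See \cite{fernandez} for the many equivalent potentials.

\subsection{The Boltzmann factor as a function of the level index}

Replace $n$ by $z=x+iy$, with $0\le x\le L$ and $u=u_0+\sigma z$. Put
\[
\cE(z)=E(z)-E(0),\qquad f(z)=e^{-\beta\cE(z)},\qquad \beta=\frac1{k_BT},\qquad b=\beta A .
\]
Both functions are holomorphic in this strip. The first property is that $\cE$ is increasing and concave on $[0,L]$:
\begin{equation}
\cE'(x)=2A\left|u-\frac{\Lambda^2}{u^3}\right|,\qquad \cE''(x)=-2A\left(1+\frac{3\Lambda^2}{u^4}\right),\qquad |\cE''(x+iy)|\le|\cE''(x)|.\label{concave}
\end{equation}

The second property follows from
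\[
e^{bu^2}=\int_{-\infty}^{\infty}e^{-ut}\,\frac{e^{-t^2/4b}}{\sqrt{4\pi b}}\,dt,\qquad
e^{b\Lambda^2/u^2}=1+\int_0^\infty e^{-ut}\sum_{k\ge1}\frac{(b\Lambda^2)^kt^{2k-1}}{k!\,(2k-1)!}\,dt .
\]
A product of Laplace transforms of positive measures is again such a transform. Hence there is a measure $\omega$ with positive density such that
\begin{equation}
f(z)=\int_{-\infty}^\infty e^{-zt}\,d\omega(t),\qquad\text{and in particular}\qquad |f(x+iy)|\le f(x).\label{laplace}
\end{equation}

\section{Thermal properties of the q-deformed Morse and Tietz oscillators}

\subsection{Methods}

The partition function is $Z=\sum_{n=0}^Lf(n)$, and
\begin{equation}
F=-\frac{\ln Z}{\beta},\qquad U=-\frac{d\ln Z}{d\beta},\qquad \frac S{k_B}=\ln Z+\beta U,\qquad \frac C{k_B}=\beta^2\frac{d^2\ln Z}{d\beta^2}.\label{thermo}
\end{equation}
As $T\to0$ we have $Z\to1$. The lowest-order Poisson formula $\frac12[f(0)-f(L+1)]+\int_0^{L+1}f\,dx$ tends instead to $\frac12$. The Euler--Maclaurin corrections of \cite{boumali} are taken at the ground state, so they are polynomials in $\beta$ and grow without bound. We therefore move the end points of the integral into the spectrum.

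\subsubsection{The closed form}

Fix integers $M,p\ge1$ and assume $N\ge2M+1$. Otherwise the sum has at most $2M$ terms and is kept as it is. Let $x_-=M-\frac12$ and $x_+=L-M+\frac12$, and define
\begin{equation}
Q[g]=\sum_{n=0}^{M-1}\big[g(n)+g(L-n)\big]+\int_{x_-}^{x_+}g\,dx+\sum_{k=1}^{p-1}c_k\big[g^{(2k-1)}(x_+)-g^{(2k-1)}(x_-)\big].\label{Q}
\end{equation}
Here $c_k=B_{2k}(\frac12)/(2k)!$, where $B_{2k}$ is the Bernoulli polynomial, so that $\sum_{k\ge0}c_kt^{2k}=(t/2)/\sinh(t/2)$. The midpoint Euler--Maclaurin formula \cite{olver} states that
\begin{equation}
\sum_{n=0}^Lg(n)-Q[g]=\int_{x_-}^{x_+}\frac{B_{2p}(\frac12)-B_{2p}(x-\lfloor x\rfloor)}{(2p)!}\,g^{(2p)}(x)\,dx .\label{EM}
\end{equation}
The kernel has modulus at most $4\zeta(2p)/(2\pi)^{2p}$.

Our approximation is $Z_{M,p}=Q[f]$. Each derivative of $f$ is $f$ times a polynomial in $\beta$, and the integral is given by
\[
\int e^{b(u^2+\Lambda^2/u^2)}du=\frac14\sqrt{\frac\pi b}\left\{e^{-2b\Lambda}\erfi\!\Big[\sqrt b\Big(u+\frac\Lambda u\Big)\Big]+e^{2b\Lambda}\erfi\!\Big[\sqrt b\Big(u-\frac\Lambda u\Big)\Big]\right\}.
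\]
For the q-deformed Morse potential the result is
\begin{align}
Z_{M,p}&=e^{-b(\mu-\frac12)^2}\left\{\sum_{n=0}^{M-1}\Big[e^{b(\mu-\frac12-n)^2}+e^{b(\delta+\frac12+n)^2}\Big]+G_p(\mu-M)-G_p(\delta+M)\right\},\label{closed}\\
G_p(u)&=\frac12\sqrt{\frac\pi b}\,\erfi(\sqrt b\,u)+\sum_{k=1}^{p-1}c_k\frac{d^{2k-1}}{du^{2k-1}}e^{bu^2}.\nonumber
\end{align}
Let $p_M$ be the order for which $2p_M-2$ is the even integer nearest to $\pi(2M-1)$.

\subsubsection{Accuracy of the partition function}

\begin{theorem}\label{thZ}
For every spectrum (\ref{family})--(\ref{cases}), every $T>0$ and every $p\ge2$,
\begin{equation}
0<(-1)^p\,\frac{Z-Z_{M,p}}{Z}\le\varepsilon(M,p)=\frac1{2\pi}\left[\frac{2p-2}{e\pi(2M-1)}\right]^{2p-2}.\label{eps}
\end{equation}
Consecutive orders therefore enclose $Z$. Moreover, $\varepsilon(M,p_M)\le5e^{-2\pi M}$.
\end{theorem}

\begin{proof}
By (\ref{laplace}) it is enough to treat $g(x)=e^{-xt}$ with $t\ne0$ and then to integrate against $\omega$. Let $I=\int_{x_-}^{x_+}g\,dx$. The terms $M\le n\le L-M$ add up to $I\,(t/2)/\sinh(t/2)$, and the $k$th correction in (\ref{Q}) equals $c_kt^{2k}I$. Hence
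\begin{equation}
\frac{\sum_ng(n)-Q[g]}{\sum_ng(n)}=\frac{\sinh[(N-2M)t/2]}{\sinh(Nt/2)}\,\frac{\sinh(t/2)}{t/2}\,\rho_p(t),\qquad
\rho_p(t)=\frac{t/2}{\sinh(t/2)}-\sum_{k=0}^{p-1}c_kt^{2k}.\label{ratio}
\end{equation}
Put $v=|t|/2\pi$. Expanding each term of $(t/2)/\sinh(t/2)=1+2\sum_{j\ge1}(-1)^jv^2/(v^2+j^2)$ in a finite geometric series gives
\begin{equation}
(-1)^p\rho_p(t)=2\sum_{j\ge1}(-1)^{j-1}\frac{(v/j)^{2p}}{1+(v/j)^2}.\label{rho}
\end{equation}
The terms decrease in modulus, so $0<(-1)^p\rho_p\le2v^{2p}/(1+v^2)\le v^{2p-1}$. The first factor on the right of (\ref{ratio}) is at most $e^{-M|t|}$, and the second is at most $e^{|t|/2}/|t|$. Thus (\ref{ratio}) has the sign $(-1)^p$, and its modulus is at most $v^{2p-2}e^{-\xi v}/2\pi$ with $\xi=\pi(2M-1)$. Maximizing over $v$ gives (\ref{eps}).

For $j=2p_M-2$, the inequality $\ln(j/\xi)\le j/\xi-1$ gives
\begin{equation}
(j/e\xi)^j\le\exp\left[-\xi+(j-\xi)^2/\xi\right].\label{near}
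\end{equation}
We have $(j-\xi)^2/\xi<\frac14$: for $M=1$ because $j=4$, and otherwise because $|j-\xi|\le1$. Finally, $e^{\pi+1/4}/2\pi<5$.
\end{proof}

\subsubsection{Accuracy of the thermodynamic functions}

For $M,p\ge2$ put
\begin{equation}
\eta(M,p)=\frac{128\,\zeta(2p)\,(M-1)^2(2M-3)}{2p-3}\,\frac{(2p)!}{[\pi(2M-3)]^{2p}} .\label{eta}
\end{equation}
Since $2p_M=\pi(2M-3)+O(1)$, Stirling's formula and (\ref{near}) give $\eta(M,p_M)=O(M^{5/2}e^{-2\pi M})$.

\begin{theorem}\label{thC}
Suppose that $\eta=\eta(M,p)\le\frac15$, and compute $F$, $U$, $S$ and $C$ from (\ref{thermo}) with $Z_{M,p}$ in place of $Z$. Then each has relative error at most $3\eta$, for every spectrum (\ref{family})--(\ref{cases}) and every $T>0$.
\end{theorem}

\begin{proof}
We first compare $\cE$ on a disc with the neighbouring levels. Take $x_0\in[x_-,x_+]$ and $d=\min(x_0-1,L-x_0)$, and let $z=x+iy$ satisfy $|z-x_0|\le d$. The numbers $\ell_1=x-x_0+d$ and $\ell_2=x_0+d-x$ are nonnegative, and
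\[
y^2\le\ell_1\ell_2,\qquad \ell_1+\ell_2=2d,\qquad \ell_1\le x-1,\qquad \ell_2\le L-x .
\]
We claim that
\begin{equation}
y^2|\cE''(x)|\le6d\,\cE'(x).\label{claim}
\end{equation}
If $\sigma=-1$, then $|\cE''|$ is nondecreasing and $\cE'(L)\ge0$. So $\cE'(x)\ge\ell_2|\cE''(x)|$, which gives (\ref{claim}). If $\sigma=+1$, put $u=u_0+x$ and $s=u/\sqrt\Lambda\le1$. Then $\ell_1\le u$ and $\ell_2\le\sqrt\Lambda-u$. Since $\ell_1\ell_2/(\ell_1+\ell_2)$ increases in both variables, $y^2\le2d\,u(1-s)$. On the other hand, (\ref{concave}) gives $\cE'/|\cE''|=u(1-s^4)/(3+s^4)\ge u(1-s)/3$. This proves (\ref{claim}).

Let $n=\lfloor x\rfloor\ge1$ and $\Delta=\cE(n)-\cE(n-1)$. By concavity, both $\cE'(x)$ and $\cE(x)-\cE(n)$ lie in $[0,\Delta]$. Taylor's formula in $y$, together with (\ref{concave}) and (\ref{claim}), gives $|\cE(z)-\cE(n)|\le(1+4d)\Delta$. Consequently
\[
|\cE(z)|\le(2+4d)\,\cE(n),\qquad |\cE(z)-U|\le(2+4d)\big(|\cE(n)-U|+|\cE(n-1)-U|\big).
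\]
By (\ref{laplace}), we also have $|f(z)|\le f(n)\le f(n-1)$. Put $W=\sum_n(\cE(n)-U)^2f(n)$, so that $C/k_B=\beta^2W/Z$. It follows that $|g(z)|\le8(1+2d)^2H$ on the disc for each of the four pairs
\begin{equation}
(g,H)=(f,\;Z-1),\quad(\cE f,\;ZU),\quad\big((\cE-U)^2f,\;W\big),\quad\big((\cE-U)f,\;\sqrt{ZW}\big).\label{pairs}
\end{equation}
The last bound follows from the geometric mean of the first and the third.

Cauchy's inequality now gives $|g^{(2p)}(x_0)|\le8(1+2d)^2(2p)!\,d^{-2p}H$. On $[x_-,x_+]$ we have $d\ge r=M-\frac32$, and $d$ takes each value at most twice. Using $(1+2d)/d\le(1+2r)/r$ in (\ref{EM}), we obtain
\begin{equation}
\Big|\sum_ng(n)-Q[g]\Big|\le\frac{64\,\zeta(2p)(2p)!}{(2\pi)^{2p}}\,\frac{(1+2r)^2}{r^2}\,H\int_r^\infty s^{2-2p}ds=\eta H .\label{err}
\end{equation}

The functional $Q$ does not depend on $\beta$, so it commutes with $d/d\beta$. We mark the approximate quantities with a tilde. The first pair in (\ref{pairs}) gives $|\tilde Z/Z-1|\le\eta(1-1/Z)$, which is at most $\eta$ and at most $\eta\ln Z$. Thus $\ln\tilde Z$, and with it $\tilde F$, has relative error at most $\eta/(1-\eta)$. The second pair shows that $\tilde U=Q[\cE f]/\tilde Z$ has relative error at most $2\eta/(1-\eta)$. The same bound holds for $\tilde S$, because $\ln Z$ and $\beta U$ are both positive. Finally,
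\[
\frac{\tilde C}{k_B\beta^2}=\frac{Q[(\cE-U)^2f]}{\tilde Z}-\left(\frac{Q[(\cE-U)f]}{\tilde Z}\right)^2,\qquad\sum_n(\cE(n)-U)f(n)=0 .
\]
The last two pairs give $|\tilde C/C-1|\le2\eta/(1-\eta)+\eta^2/(1-\eta)^2\le3\eta$.
\end{proof}

\subsubsection{Limits on the accuracy of closed forms}

For a given Morse well, call a \emph{formula of length $K$} any expression $e^{-bu_0^2}Y(b)$ with
\begin{equation}
Y(b)=\sum_jP_j(b)\,e^{b\lambda_j}+\sum_{j=1}^{J}a_j\int_0^{z_j}e^{bu^2}du,\qquad J+\sum_j(1+\deg P_j)\le K .\label{class}
\end{equation}
The polynomials $P_j$ and the numbers $\lambda_j,a_j,z_j$ are complex. They may depend on the well in any way, but not on $T$. This class contains the integral approximation, the lowest-order Poisson formula and every truncated Euler--Maclaurin series. Formula (\ref{closed}) with $p=p_M$ has length at most $2M+4p_M-2<15M$.

\begin{theorem}\label{thlow}
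(i) For all $M,p\ge1$, the supremum of $|Z_{M,p}/Z-1|$ over Morse wells and temperatures is at least $2.2\,e^{-2\pi M}$.

(ii) For the Morse well with $\mu=2K+1$, every formula of length $K\ge1$ has $\sup_{T>0}|e^{-bu_0^2}Y/Z-1|\ge e^{-17(2K+1)}$.
\end{theorem}

\begin{proof}
(i) Let $u_0\to\infty$ with $bu_0=\pi$. Then $f(x)\to e^{-2\pi x}$ together with its derivatives, and $f(x)\le e^{-\pi x}$ on $[0,L]$. The terms at the upper end vanish in the limit. By dominated convergence the relative error tends to (\ref{ratio}) with $t=2\pi$ and $N=\infty$, whose modulus is $e^{-2\pi M}|\rho_p(2\pi)|\sinh\pi/\pi$. The first two terms of (\ref{rho}) give $|\rho_p(2\pi)|\ge\frac35$, and $3\sinh\pi/5\pi>2.2$.

(ii) Here $N=2K+1$, and $e^{bu_0^2}Z=X(b)=\sum_{j=0}^{N-1}e^{bs_j}$ with $s_j=(j+\frac12)^2$. Suppose that $|Y-X|\le\epsilon X$ for all $b>0$. Put $h=N^{-2}$ and
\[
D_k[g]=\int_{kh}^{(k+1)h}(g+2bg')\,db=\big[2bg\big]_{kh}^{(k+1)h}-\int_{kh}^{(k+1)h}g\,db .
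\]
The operator $1+2b\,d/db$ sends $\int_0^ze^{bu^2}du$ to $ze^{bz^2}$. Hence $Y+2bY'$ is an exponential polynomial of length at most $2K$. The sequence $D_k[Y]$ therefore obeys a linear recurrence with constant coefficients, whose characteristic polynomial $P$ has degree at most $N-1$. Normalize it by $\|P\|=1$, where $\|\cdot\|$ is the sum of the moduli of the coefficients. For the exact sum, there are constants $\alpha_j$ such that
\[
D_k[X]=\sum_j(\alpha_j+\gamma_jk)\,w_j^k,\qquad w_j=e^{hs_j}\in[1,e],\qquad\gamma_j=2h(w_j-1)\ge h^2/2 .
\]

Since $|w_j-w_i|\ge h|j-i|(i+j+1)$ and $(N-1)!\ge(N/e)^{N-1}$,
\[
\Pi_j=\prod_{i\ne j}|w_j-w_i|\ge h^{N-1}\frac{(N-1-j)!\,(N+j)!}{2j+1}\ge\frac{h^{N-1}[(N-1)!]^2}{2}\ge e^{-2N}.
\]
Lagrange interpolation gives $1=\|P\|\le N4^Ne^{2N}\max_j|P(w_j)|$. So $|P(w_j)|\ge e^{-4N}$ for some $j$. For this $j$, let
\[
\hat P(w)=\sum_k\hat P_kw^k=P(w)(w-w_j)\prod_{i\ne j}(w-w_i)^2 .
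\]
Then $\deg\hat P<3N$ and $\|\hat P\|\le4^{2N}\le e^{3N}$. Moreover, $\sum_k\hat P_kD_k[Y]=0$, while
\[
\Big|\sum_k\hat P_kD_k[X]\Big|=\gamma_jw_j|P(w_j)|\,\Pi_j^2\ge\frac{e^{-8N}}{2N^4}.
\]
Only $b\le3/N$ enters these sums, and there $X\le Ne^{3N}$. The second expression for $D_k$ gives $|D_k[X-Y]|\le(12/N+h)Ne^{3N}\epsilon\le13e^{3N}\epsilon$. Therefore $\epsilon\ge e^{-14N}/(26N^4)$, which exceeds $e^{-17N}$ for $N\ge3$.
\end{proof}

By Theorem \ref{thZ} and part (i), the order $p_M$ is optimal up to a factor $2.3$ in the worst-case error. By part (ii), the length needed in the class (\ref{class}) to reach accuracy $\epsilon$ for all wells and temperatures is of exact order $\ln(1/\epsilon)$. Formula (\ref{closed}) attains this order.

\subsection{Applications to diatomic molecules}

\subsubsection{Guaranteed accuracy}

Table \ref{tab} lists the values of (\ref{eps}) and (\ref{eta}), rounded upward. No molecular constant enters them. They hold for $\mathrm{H}_2$, HCl, LiH and CO at every $q$, and for any other molecule described by (\ref{family}). In three dimensions, the Pekeris approximation gives levels of the same form for each rotational quantum number. The rotational weights are positive, so the bound on $Z$ carries over unchanged to the rovibrational sum of that model.

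\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
$M$ & $p_M$ & $Z$ & $F,\ U,\ S,\ C$\\
\hline\hline
1 & 3 & $7.7\times10^{-3}$ & --\\
2 & 6 & $1.4\times10^{-5}$ & --\\
3 & 9 & $2.5\times10^{-8}$ & --\\
4 & 12 & $4.5\times10^{-11}$ & $1.1\times10^{-2}$\\
5 & 15 & $8.4\times10^{-14}$ & $2.3\times10^{-5}$\\
6 & 18 & $1.6\times10^{-16}$ & $5.5\times10^{-8}$\\
\hline
\end{tabular}
\caption{\label{tab}Proved bounds on the relative error at all temperatures. A dash means that $\eta>\frac15$.}
\end{table}

\subsubsection{The critical temperature}

We return to the Morse spectrum and define $T_C$ by the global maximum of the exact specific heat. Put $\tau=\beta q^2V_0=b\mu^2$ and $\vartheta=\tau\,d/d\tau$. The integral approximation of \cite{af} is described by
\[
\Phi(\tau)=\int_0^1e^{\tau w^2}dw,\qquad\lambda=\vartheta\ln\Phi,\qquad\kappa=\tau-\lambda,\qquad\gamma=\vartheta\lambda-\lambda,
\]
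where $\gamma=\tau^2(\ln\Phi)''$ is its specific heat in units of $k_B$. Integration by parts gives $2\lambda+1=e^\tau/\Phi$. Differentiating this identity, we find
\begin{equation}
\gamma=(\kappa-1)(\lambda+\tfrac12)+\tfrac12,\qquad\vartheta\kappa=\kappa-\gamma,\qquad\vartheta\gamma=(\lambda+\tfrac12)(\kappa^2-\gamma).\label{system}
\end{equation}
At a stationary point of $\gamma$ it follows that
\begin{equation}
\gamma=\kappa^2,\qquad\vartheta^2\gamma=-\Gamma,\qquad\Gamma=(2\lambda+1)\kappa^2(\kappa-1).\label{stat}
\end{equation}

We have $\gamma\sim4\tau^2/45$ as $\tau\to0$, and $\gamma=1+1/\tau+O(\tau^{-2})$ as $\tau\to\infty$. So there is a first stationary point $\tau_*>0$, and $\Gamma\ge0$ there. The value $\kappa=1$ forces $\gamma=\frac12$, which is excluded by (\ref{stat}). Hence $\kappa(\tau_*)>1$. Since $\vartheta\kappa=\frac12$ whenever $\kappa=1$, we have $\kappa>1$ for all $\tau\ge\tau_*$. Every stationary point is thus a nondegenerate maximum, and there can be only one. Note that $\gamma(\tau_*)>1$. Define the universal constant
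\begin{equation}
\chi=\left.\frac{\lambda(\lambda^2-2\lambda-3\kappa^2)\,e^{-\tau}}{\kappa^2(\kappa-1)}\right|_{\tau=\tau_*}.\label{chi}
\end{equation}

\begin{theorem}\label{thT}
We have $0<\chi<\frac32$. There is a constant $\mu_0$ such that, for $\mu\ge\mu_0$, the global maximum of $C$ is attained at a single temperature, and
\begin{equation}
k_BT_C=\frac{q^2V_0}{\tau_*}\left[1-\frac{\chi\,\delta}{\mu}+O(\mu^{-2})\right].\label{TC}
\end{equation}
While $N$ is constant, $d\ln T_C/d\ln q=2-\chi+O(\mu^{-1})$. When a new level appears, $\ln T_C$ jumps upward by $\chi/\mu+O(\mu^{-2})$. In particular, $T_C$ is strictly increasing in $q$ for $\mu\ge\mu_0$.
\end{theorem}

\begin{proof}
We begin with the bounds on $\chi$. Put $a=\kappa(\tau_*)-1>0$. Equations (\ref{system}) and (\ref{stat}) give
\begin{equation}
\lambda(\tau_*)=\frac32+a+\frac1{2a}.\label{lam}
\end{equation}
So at $\tau_*$ we have $\lambda>2$, $1/a<2\lambda-3$ and $\tau_*>\lambda+1$. By the inequality of the means and the bound $s^4e^{-s}\le256e^{-4}$,
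\[
\chi<2\lambda^2(\lambda-2)(\lambda-\tfrac32)\,e^{-\lambda-1}\le2(\lambda-\tfrac78)^4e^{-\lambda-1}\le512\,e^{-47/8}<\tfrac32 .
\]

For positivity we show that $\kappa<\frac{13}{10}$ for all $\tau$. This is equivalent to the positivity of
\[
e^\tau-\left(2\tau-\tfrac85\right)\Phi=\frac{13}5-\frac{7\tau}{15}-\frac{\tau^2}{150}+\sum_{n\ge3}\frac{6n-13}{5(4n^2-1)}\,\frac{\tau^n}{n!},
\]
which is evident for $\tau\le5$. If $\kappa=\frac{13}{10}$ at some $\tau\ge5$, then $\lambda\ge3.7$, and (\ref{system}) gives $\gamma\ge1.76$ and $\vartheta\kappa<0$. So $\kappa$ cannot reach this value from below, and $a<\frac3{10}$. By (\ref{lam}),
\[
\lambda^2-2\lambda-3\kappa^2=\left(\tfrac12+a+\tfrac1{2a}\right)^2-1-3(1+a)^2 .
\]
The right side decreases on $(0,\frac3{10}]$, and at $a=\frac3{10}$ it equals $\frac{1369}{225}-\frac{607}{100}>0$. Thus $\chi>0$.

We now turn to the exact sum. We have $C/k_B=(\vartheta^2-\vartheta)\ln\Phi_\mu$, where
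\[
\Phi_\mu(\tau)=\frac1\mu\sum_{n=0}^{N-1}\exp\left[\tau\Big(1-\frac{n+\frac12}\mu\Big)^2\right].
\]
Apply (\ref{EM}) with $M=0$ and $p=1$. The integral term is $\int_{\delta/\mu}^1e^{\tau w^2}dw$. The remainder is $O(\mu^{-2})$, and its $\mu$-derivative at fixed $N$ is $O(\mu^{-3})$. Hence
\begin{equation}
\Phi_\mu=\Phi-\frac\delta\mu+O(\mu^{-2}),\qquad\frac{\partial\Phi_\mu}{\partial\mu}\Big|_N=-\frac1\mu+O(\mu^{-2}).\label{pert}
\end{equation}
These estimates are uniform for $|\delta|\le\frac12$ and bounded complex $\tau$, so they may be differentiated in $\tau$. In particular, $C/k_B\to\gamma$ with all derivatives on bounded intervals of $\tau\ge0$.

The maximum cannot escape to large $\tau$. Consider a sequence along which $\mu\to\infty$ and $\tau\to\infty$, and pass to a subsequence on which $\theta=2bu_0$ has a limit in $[0,\infty]$. We have $\beta\cE(n)=\theta n(1-n/2u_0)\in[\theta n/2,\theta n]$, which justifies dominated convergence in each of three cases. If $\theta\to\infty$, then $C\to0$. If $\theta$ has a finite positive limit, then $C/k_B$ tends to the harmonic value $(\theta/2)^2/\sinh^2(\theta/2)<1$. If $\theta\to0$, the sums are Riemann sums in $\theta n$ over a range $\theta L\sim2\tau\to\infty$, and $C/k_B\to1$. All these limits are below $\gamma(\tau_*)$. Global maximizers therefore tend to $\tau_*$. Since $\Gamma>0$, there is exactly one, $\tau_C$, when $\mu$ is large.

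It solves $\cL\ln\Phi_\mu=0$, where $\cL=\vartheta(\vartheta^2-\vartheta)$. By (\ref{pert}),
\[
\cL\ln\Phi_\mu=\vartheta\gamma-\frac\delta\mu\,\cL\Phi^{-1}+O(\mu^{-2}),\qquad\frac{\partial}{\partial\mu}\,\cL\ln\Phi_\mu=-\frac1\mu\,\cL\Phi^{-1}+O(\mu^{-2}).
\]
From $\vartheta\Phi^{-1}=-\lambda/\Phi$ and $\vartheta\lambda=\lambda+\gamma$ we get $(\vartheta^2-\vartheta)\Phi^{-1}=(\lambda^2-\gamma)/\Phi$. At $\tau_*$ this yields $\cL\Phi^{-1}=-\lambda(\lambda^2-2\lambda-3\gamma)/\Phi=-\chi\Gamma$. The implicit function theorem now gives
\[
\ln\frac{\tau_C}{\tau_*}=\frac{\chi\delta}\mu+O(\mu^{-2}),\qquad\frac{d\ln\tau_C}{d\mu}=\frac\chi\mu+O(\mu^{-2}).
\]
Since $k_BT_C=q^2V_0/\tau_C$ and $\mu$ is proportional to $q$, we obtain (\ref{TC}) and the slope. When a level appears, $\delta$ drops from $\frac12$ to $-\frac12$, which gives the jump. The slope and the jump are both positive for large $\mu$, because $0<\chi<2$.
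\end{proof}

The leading term of (\ref{TC}) is the law found numerically by Angelova and Frank \cite{af}, who obtained $\tau_*\approx6.1333$. With their value, (\ref{lam}) and $\tau_*=\lambda+1+a$ give $a\approx0.150$ and $\chi\approx0.59$. Over one unit of $\mu$, the total increase of $\ln T_C$ is about $2/\mu$. The fraction $\chi/2\approx0.30$ of it takes place at the instant when the new level is bound. This effect is absent from any treatment in which the number of levels is a continuous parameter.

\section{Conclusion}

Keeping a few levels at each end of the spectrum turns the Euler--Maclaurin approximation into a closed form that is valid from $T=0$ to $T=\infty$. For the q-deformed Morse potential and the Tietz family, the relative errors of $Z$, $F$, $U$, $S$ and $C$ are exponentially small in the length of the formula, with explicit constants that are the same for all molecules. In the class (\ref{class}) no faster order of convergence is possible, although the constants in our upper and lower exponents differ.

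We have also proved, for deep wells, the growth of $T_C$ with $q$ observed in \cite{boumali}, and found its discontinuous part. The constant $\mu_0$ is not explicit, so Theorem \ref{thT} does not settle monotonicity for a specified shallow well. Theorems \ref{thZ} and \ref{thC} carry no such restriction.

\end{document}
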